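\documentclass{amsart}
\usepackage[hmargin=2.5cm,top=1.5cm,bottom=1.5cm,includehead]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of weakly collisional Landau damping]{A short proof of weakly collisional Landau damping for the Vlasov-Poisson-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's theorem on Landau damping, enhanced dissipation and thermalization for the Vlasov-Poisson-Fokker-Planck system near a Maxwellian on the torus. The perturbation lies in the Gevrey-$\frac1s$ class. Its size is independent of the collision frequency $\nu$ if $s\geq\frac13$, and is $O(\nu^{\frac{1-3s}{3-3s}})$ if $s<\frac13$. The proof uses one Fourier multiplier, one energy estimate that stops at time $\nu^{-1/3}$, and a pointwise bound for the echoes. It needs no hypocoercivity. For $s=1$ the original statement requires a correction: it holds exactly when the final radius of analyticity is below the linear Landau rate.
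\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Vlasov-Poisson-Fokker-Planck system on $\T^d_x\times\R^d_v$, where $d\geq1$ and $\T=\R/2\pi\Z$:
\begin{equation}\label{VPFP}
\left\{\begin{aligned}
&\pa_tF+v\cdot\na_xF+E\cdot\na_vF=\nu\big(\Delta_vF+\na_v\cdot(vF)\big),\\
&E=-\na_x(-\Delta_x)^{-1}\Big(\int_{\R^d}F\,dv-n\Big).
\end{aligned}\right.
\end{equation}
It describes electrons with distribution $F$ that move in their own field $E$ and collide with a thermal bath at a small rate $\nu>0$. The mean density $n$ is conserved, and the corresponding equilibrium is
\[\mu(v)=n(2\pi)^{-\frac d2}e^{-\frac{|v|^2}2}.\]
We fix $n\in(0,1]$. This covers the choice $n=(2\pi)^{-d}$ of \cite{Luo} as well as the common choice $n=1$.

\subsection{Background and earlier work}
For $\nu=0$, nonlinear Landau damping on the torus was proved by Mouhot and Villani \cite{MV}. The obstacle is the plasma echo, which causes a loss of regularity. Bedrossian, Masmoudi and Mouhot \cite{BMM} treated all Gevrey exponents $s>\frac13$, and Grenier, Nguyen and Rodnianski \cite{GNR} shortened the argument. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} reached $s=\frac13$ by means of a new weight.

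For $\nu>0$, the nonzero spatial modes are dissipated on the time scale $\nu^{-1/3}$, and the spatial average relaxes on the time scale $\nu^{-1}$. Linear damping for small $\nu$ was studied by Tristani \cite{Tr}. Sobolev perturbations of size $\nu^{1/3}$ were shown to be stable by Bedrossian \cite{Bj} for Fokker-Planck collisions, and by Chaturvedi, Luk and Nguyen \cite{CLN} for Landau collisions. Luo \cite{Luo} connected the two regimes for \eqref{VPFP} by proving the theorem that we reprove here. Independently, Bedrossian, Zhao and Zi \cite{BZZ} obtained the same relation between size and regularity, without the endpoint, for a nonlinear Fokker-Planck operator. More recent papers treat rough data \cite{ZZ1} and echo-driven growth for larger data \cite{Luo2,ZZ2}.

The proof in \cite{Luo} propagates four bounds: on the density, on a top order energy, on a three-term hypocoercive energy, and on the spatial average. The proof in \cite{BZZ}, for its harder equation, uses three energies and an additional ghost multiplier. Here a single norm of the perturbation and a single norm of the field suffice. We use no result from these papers. Apart from standard facts of Sobolev theory, we quote only two classical theorems, those of Paley-Wiener and of Hadamard.

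\subsection{Notations}
We write $\jb{k,\xi}=(1+|k|^2+|\xi|^2)^{1/2}$, and similarly $\jb t$ and $\jb v$. The Fourier transforms are
\[\wh g(k,\xi)=\frac1{(2\pi)^d}\iint g\,e^{-ik\cdot x-i\xi\cdot v}\,dx\,dv,\qquad \wh E(k)=\frac1{(2\pi)^d}\int E\,e^{-ik\cdot x}\,dx.\]
The average of $g$ in $x$ is $g_0$, and $g_{\neq}=g-g_0$. We say that $g$ has mean zero if $\wh g(0,0)=0$. The constants $C$, and those implied by $\ls$ and $\sim$, may depend on $d,n$ and on the parameters $m,s,\lambda_1,\lambda_\infty$ of Theorem \ref{T1}. They do not depend on $\nu$, on time, on frequencies or on the solution.

\subsection{Reformulation of the problem}
Let $F=\mu+h$, where $h$ has mean zero, and let $\rho=\int h\,dv$. Then
\begin{equation}\label{eqh}
\pa_th+v\cdot\na_xh-\nu\big(\Delta_vh+\na_v\cdot(vh)\big)=-\na_v\cdot\big(E(\mu+h)\big),\qquad \wh E(t,k)=-\frac{ik}{|k|^2}\wh\rho(t,k),
\end{equation}
with $\wh E(t,0)=0$ and $\wh\rho(t,k)=\wh h(t,k,0)$. In Fourier variables the operator on the left is $\mathcal T+\nu|\xi|^2$, where $\mathcal T=\pa_t+(\nu\xi-k)\cdot\na_\xi$. As in \cite{Bj}, we integrate it along characteristics. Set
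\[\theta(u)=\theta_\nu(u)=\frac{1-e^{-\nu u}}\nu,\qquad \xi_u=e^{-\nu u}\xi+k\theta(u),\qquad Q=Q(u,k,\xi)=\nu\int_0^u|\xi_w|^2dw.\]
Then $\frac d{du}\xi_u=k-\nu\xi_u$ and $(\xi_u)_\tau=\xi_{u+\tau}$. The semigroup generated by the left side of \eqref{eqh} is $\wh{P_ug}(k,\xi)=e^{-Q}\wh g(k,\xi_u)$, and
\begin{equation}\label{Duh}
h(t)=P_{t-t_0}h(t_0)-\int_{t_0}^tP_{t-\tau}\na_v\cdot\big(E(\mu+h)\big)(\tau)\,d\tau.
\end{equation}
The profile $f$ of \cite{Luo} is defined by
\begin{equation}\label{prof}
\wh f(t,k,\xi_t)=\wh h(t,k,\xi).
\end{equation}
Throughout, $u$ stands for $t-\tau$ whenever $0\leq\tau\leq t$ are given. Taking $t_0=0$, $\xi=0$ and $k\neq0$ in \eqref{Duh} gives the Volterra equation
\begin{equation}\label{Vol}
\wh\rho(t,k)+\int_0^tK(u,k)\wh\rho(\tau,k)\,d\tau=H(t,k),\qquad K(u,k)=n\theta(u)\exp\Big(-|k|^2\int_0^u\theta\Big),
\end{equation}
where we used $\frac12\theta(u)^2+\nu\int_0^u\theta^2=\int_0^u\theta$, and where
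\begin{equation}\label{H}
H(t,k)=e^{-Q(t,k,0)}\wh{h_{in}}(k,k\theta(t))-\sum_{\ell\neq0}\int_0^te^{-Q(u,k,0)}\,i\theta(u)\,k\cdot\wh E(\tau,\ell)\,\wh h(\tau,k-\ell,k\theta(u))\,d\tau.
\end{equation}

\subsection{Main results}
Let $\gamma=\frac{1-3s}{3-3s}$ for $0<s<\frac13$, and $\gamma=0$ for $\frac13\leq s\leq1$. The linear Landau rate is
\[\lambda_L=\min\big\{-\Re z:\ \mathcal D_k(z)=0\text{ for some }k\in\Z^d\setminus\{0\}\big\},\qquad \mathcal D_k(z)=|k|^2+n\int_0^\infty we^{-\frac{w^2}2-zw}dw.\]
Proposition \ref{roots} shows that the minimum exists and is positive.

\begin{thm}\label{T1}
Fix an integer $m\geq\frac d2+2$. There is $\nu_0=\nu_0(d,m,n)>0$ with the following property. Let $0<s\leq1$ and $\lambda_1>\lambda_\infty>0$, with $\lambda_\infty<\lambda_L$ if $s=1$. Then there is $c>0$ such that, whenever $0<\nu<\nu_0$ and $h_{in}$ is real, has mean zero and satisfies
\[\eps:=\big\|\jb v^me^{\lambda_1\jb{\na_{x,v}}^s}h_{in}\big\|_{L^2_{x,v}}<c\,\nu^\gamma,\]
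equation \eqref{eqh} has a unique global classical solution with datum $h_{in}$, and for all $t\geq0$,
\begin{align}
&\big\|\jb v^me^{\lambda_\infty\jb{\na_{x,v}}^s}f_{\neq}(t)\big\|_{L^2_{x,v}}\ls\eps e^{-\frac1{16}\nu^{1/3}t},\label{c1}\\
&\big\|\jb v^me^{\lambda_\infty\jb{e^{-\nu t}\na_v}^s}h_0(t)\big\|_{L^2_v}\ls\eps e^{-\nu t},\label{c2}\\
&|\wh\rho(t,k)|\ls_N\eps\jb k^{-N}\jb t^{-N}\qquad\text{for every }N\geq0.\label{c3}
\end{align}
Uniqueness holds among solutions for which $\|\jb v^mh\|_{L^2}$ and $\|E\|_{L^\infty}$ are locally bounded in time.
\end{thm}

This is \cite[Theorem 1.1]{Luo}, with the explicit rate $\delta_2=\frac1{16}$. The condition $\lambda_\infty<\lambda_L$ for $s=1$ is absent there, but the statement is false without it.

\begin{prop}\label{sharp}
There is a real mean-zero function $g$, with $\jb v^me^{\lambda\jb{\na_{x,v}}}g\in L^2$ for all $\lambda>0$, such that for every $\lambda_\infty\geq\lambda_L$ the solutions with $h_{in}=\eps g$ satisfy
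\[\frac1\eps\sup_{t\geq0}\big\|\jb v^me^{\lambda_\infty\jb{\na_{x,v}}}f_{\neq}(t)\big\|_{L^2_{x,v}}\longrightarrow\infty\qquad\text{as }(\eps,\nu)\to(0,0).\]
\end{prop}

\begin{rmk}
The constants in \cite{Luo} carry only the subscripts $m,d,N$, but they must be understood for fixed $s,\lambda_1,\lambda_\infty$. Otherwise \eqref{c3} fails at $t=0$ for small multiples of $\cos(k\cdot x)\mu$, on letting $\lambda_1\to0$ and then $|k|\to\infty$. As in \cite{Luo}, neither $\nu_0$ nor the decay rates depend on these three parameters.
\end{rmk}

\subsection{Heuristic}
This paragraph is only a guide to Proposition \ref{echo}. In one dimension, an echo passes from the mode $k+1$ at time $\tau=\frac{kt}{k+1}$ to the mode $k$ at time $t$. The amplification is about $\eps tk^{-2}e^{-c\nu^{1/3}t}$, see \cite{Luo,BZZ}. For $s\leq\frac13$, put $z=t(kt)^{s-1}$. Then
\[tk^{-2}=t^{3\gamma}z^{\frac2{1-s}}.\]
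A weight that drops by $e^{-c\sqrt z}$ between $\tau$ and $t$ removes the power of $z$. Enhanced dissipation turns $t^{3\gamma}$ into $\nu^{-\gamma}$. Each echo therefore costs only $\eps\nu^{-\gamma}$.

\subsection{Main idea of the proof}
Two observations shorten the proof.
\begin{itemize}
\item[(a)] After time $\nu^{-1/3}$, Landau damping has made the field smaller than $\nu$. The smoothing of $P_u$ then compensates the derivative in $E\cdot\na_vh$. So \eqref{Duh} gives enhanced dissipation and thermalization directly in the top norm. An energy estimate is needed only for $t\leq\nu^{-1/3}$, where no decay has to be proved.
\item[(b)] Friction moves the collisionless frequency $\xi+kt$ by at most $(\nu uQ)^{1/2}$, which the factor $e^{-Q}$ absorbs. The echoes can thus be estimated in the collisionless geometry for all times.
\end{itemize}

Several ingredients are borrowed. The function $\psi$ below is the weight of \cite{IPWW} with other exponents, and such a weight is also used in \cite{Luo}. The commutator argument of Section \ref{secE} comes from \cite{BMM,GNR}. Estimating the density pointwise in time through a resolvent follows \cite{GNR}, and a norm with the time supremum inside the sum over modes also appears in \cite{ZZ2}. Splitting time into two regimes is familiar from work on Couette flow \cite{WZ}, and \cite{ZZ1,Luo2} split at $t=\nu^{-1}$ for \eqref{VPFP}. The collisionless vector field is used in the presence of collisions in \cite{CLN}, and \cite{Luo2} absorbs a multiplier with logarithmic derivative of order $\nu|\xi|$ by the diffusion, much as in (b).

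Let $\sigma=d+5$ and $\kappa=\frac18\nu^{1/3}$. We take $\nu_0$ so small that
\begin{equation}\label{nu0}
\big((2\sigma+1)^2+2m\big)\nu\leq\kappa\qquad\text{for }\nu<\nu_0.
\end{equation}
Let $0<a\leq\frac12$ satisfy $2a<\lambda_1-\lambda_\infty$. Both $\nu_0$ and $a$ are decreased once more in Proposition \ref{res}. Our multiplier is
\begin{gather*}
A(t,k,\xi)=e^{\lambda_\infty\jb{k,\xi_t}^s}\,r^\sigma e^{a\psi(t,r)},\qquad r=r(t,k,\xi)=\jb{k,\xi+kt},\\
\psi(t,r)=r^s(1+t)^{-\frac s2}+r^s(1+tr^{s-1})^{-\frac12}.
\end{gather*}
Differentiating, we find for $r\geq1$ that
\begin{equation}\label{psi}
0\leq r\pa_r\psi\leq\psi\leq2r^s,\qquad -\pa_t\psi=\tfrac s2r^s(1+t)^{-1-\frac s2}+\tfrac12r^{2s-1}(1+tr^{s-1})^{-\frac32}.
\end{equation}
Hence $\psi$ is increasing, $2$-Lipschitz and subadditive in $r$, the last because $\psi/r$ is nonincreasing. Also $\sigma\log r+a\psi$ is $(\sigma+1)$-Lipschitz in $r$. We define
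\[[g]^2=\sum_{|\alpha|\leq m}|\pa_\xi^\alpha\wh g|^2,\qquad \|g\|_t^2=\sum_k\int A(t,k,\xi)^2[g]^2d\xi,\qquad |E|_t^2=\sum_kA(t,k,0)^2|\wh E(k)|^2.\]
For a solution on $[0,T]$, the two quantities to be controlled are
\begin{align*}
X&=\sup_{t\leq T}\big(e^{\kappa t}\|h_{\neq}(t)\|_t+e^{\nu t}\|h_0(t)\|_t\big),\\
Y&=\|y\|_{\ell^2},\qquad y_k=\sup_{t\leq T}W(t,k)|\wh E(t,k)|,\qquad W(t,k)=\jb t^3e^{\kappa t}A(t,k,0).
\end{align*}
Section \ref{secD} proves $Y\ls\eps+\nu^{-\gamma}XY$. Sections \ref{secE} and \ref{secL} prove $X\ls\eps+Y$ when $Y$ is small. Section \ref{secP} concludes, and Section \ref{secA} proves Proposition \ref{sharp}. In Sections \ref{secD}--\ref{secL}, $h$ is a solution on $[0,T]$ with $X,Y<\infty$.

We first record the properties of $Q$ and $A$ that will be used.

\begin{prop}\label{PQ}
Let $D=(\nu uQ)^{1/2}$, so that $bD\leq\frac14Q+b^2\nu u$ for every $b>0$. Then
\begin{itemize}
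\item[(1)] $|\xi+ku-\xi_u|\leq D$;
\item[(2)] $Q\geq\frac14\nu\theta(u)|\xi_u|^2$;
\item[(3)] $Q\geq8\kappa u-4$ if $k\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Apply the Cauchy-Schwarz inequality to $\xi+ku-\xi_u=\nu\int_0^u\xi_w\,dw$.

(2) The vector $\xi_w=\xi+\theta(w)(k-\nu\xi)$ is an affine function of $\theta(w)$, and $d\theta\leq dw$. Every affine function $p$ satisfies $\int_0^L|p|^2\geq\frac L4|p(L)|^2$.

(3) The function $\zeta(w)=\xi_w\cdot k/|k|$ is monotone. Wherever $|\zeta|\leq\nu^{-1/3}$ we have $\zeta'=|k|-\nu\zeta\geq\frac12$, so this happens on an interval of length at most $4\nu^{-1/3}$. Outside that interval $\nu|\xi_w|^2\geq\nu^{1/3}$.
\end{proof}

\begin{prop}\label{PA}
Let $r=r(t,k,\xi)$, $r_1=r(t,\ell,0)$, $r_2=r(t,k-\ell,\xi)$ and $r_*=\min\{r_1,r_2\}$.
\begin{itemize}
\item[(1)] $A(t,k,\xi)\leq e^{(\sigma+1)D-a\Psi}A(\tau,k,\xi_u)$, where $\Psi=\psi(\tau,r)-\psi(t,r)\geq0$.
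\item[(2)] $A(t,k,\xi)\ls r_*^{-\sigma}A(t,\ell,0)A(t,k-\ell,\xi)$.
\item[(3)] If $t\leq\nu^{-1/3}$, then
\[|\xi|\,|A(t,k,\xi)-A(t,k-\ell,\xi)|\ls\jb t\,(rr_2)^{\frac s2}r_*^{1-\sigma}A(t,\ell,0)A(t,k-\ell,\xi).\]
\end{itemize}
\end{prop}

\begin{proof}
(1) The first factor of $A$ is the same on both sides, since $(\xi_u)_\tau=\xi_t$. For the others, use $|r-r(\tau,k,\xi_u)|\leq D$ and the Lipschitz bound above.

(2) The map $(k,\xi)\mapsto(k,\xi_t)$ is linear, and $r\leq r_1+r_2\leq2r_1r_2/r_*$. Now use the subadditivity of $\jb\cdot^s$ and of $\psi$.

(3) Write $A=A(t,k,\xi)$ and $A'=A(t,k-\ell,\xi)$. We have $|\xi|\leq\jb tr_2$. Also $\max\{A,A'\}\ls r_*^{-\sigma}A(t,\ell,0)A'$, by (2) and because $A(t,\ell,0)\geq r_*^\sigma$. If $r_1>\frac12r_2$, then $r_2\leq2r_*$ and we are done.

Suppose $r_1\leq\frac12r_2$. We have $\xi_t=e^{-\nu t}(\xi+kt)+k(\theta(t)-te^{-\nu t})$ with $0\leq\theta(t)-te^{-\nu t}\leq\nu t^2\leq1$. Thus $\jb{k,\xi_t}\sim r$ and $|\na_k\log A|\ls\jb tr^{s-1}$ for all $k\in\R^d$. On the segment from $k-\ell$ to $k$ we have $r\sim r_2$. Hence
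\[r_2|A-A'|\leq r_2\,|\log A-\log A'|\max\{A,A'\}\ls r_*(rr_2)^{\frac s2}\max\{A,A'\}.\qedhere\]
\end{proof}

Since $\jb\cdot^{-d}\in\ell^2(\Z^d)$, Young's inequality gives
\begin{equation}\label{Young}
\Big\|\sum_\ell\big(\jb\ell^{-d}+\jb{k-\ell}^{-d}\big)|p_\ell|\,|q_{k-\ell}|\Big\|_{\ell^2_k}\ls\|p\|_{\ell^2}\|q\|_{\ell^2}.
\end{equation}
Moreover $|\na_\xi\log A|\ls1$, and in particular $A(t,0,\xi)\ls e^{C|\xi|}$. From Proposition \ref{PA}(2), \eqref{Young} and the Sobolev embedding on unit cubes we obtain
\begin{equation}\label{basic}
\|Eg\|_t\ls|E|_t\|g\|_t,\qquad \sum_k\sup_\xi|A\wh g|^2\ls\|g\|_t^2,\qquad \|\mu\|_t+\|\na_v\mu\|_t\ls1.
\end{equation}
Finally, the Leibniz rule and Plancherel's theorem give, for fixed $\lambda>0$ and uniformly in $\beta\in(0,1]$,
\begin{equation}\label{equiv}
\big\|\jb v^me^{\lambda\jb{\beta\na_{x,v}}^s}g\big\|_{L^2_{x,v}}\sim\big\|e^{\lambda\jb{\beta k,\beta\xi}^s}[g]\big\|_{\ell^2_kL^2_\xi}.
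\end{equation}
Since $A(0,k,\xi)\ls e^{\lambda_1\jb{k,\xi}^s}$, it follows that $\|h_{in}\|_0\ls\eps$.

\section{The density estimate}\label{secD}

\subsection{The Volterra equation}
Let $p_\nu(w)=\theta_\nu(w)\exp(-\int_0^w\theta_\nu)$, with $\theta_0(w)=w$. Each $p_\nu$ is a probability density on $(0,\infty)$, and
\begin{equation}\label{scale}
K(u,k)\,du=n|k|^{-2}p_{\nu/|k|}(w)\,dw,\qquad w=|k|u.
\end{equation}
With $\wt p(z)=\int_0^\infty p(w)e^{-zw}dw$ we have $\mathcal D_k=|k|^2+n\wt{p_0}$.

\begin{prop}\label{roots}
The minimum defining $\lambda_L$ is attained, and $\lambda_L>0$.
\end{prop}

\begin{proof}
On each half-plane $\Re z\geq-\lambda$, the function $\wt{p_0}$ is bounded and tends to $0$ as $|z|\to\infty$. So this half-plane contains only finitely many zeros of all the $\mathcal D_k$ together. There is no zero with $\Re z\geq0$, because there $|\wt{p_0}(z)|<1$ except at $z=0$, where $\wt{p_0}=1$. Finally, $\mathcal D_k$ is entire of finite order. If it had no zero, Hadamard's theorem would make it the exponential of a polynomial. This is impossible, since it is nonconstant and tends to $|k|^2$ along the positive real axis.
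\end{proof}

Let $R(\cdot,k)$ be the resolvent of $K(\cdot,k)$, that is, $R+K*R=K$. Then $\wh\rho=H-R*H$.

\begin{prop}\label{res}
If $\nu_0=\nu_0(d,m,n)$ and $a=a(d,n,s,\lambda_1,\lambda_\infty)$ are small enough, then
\[y_k\ls|k|^{-1}\sup_{t\leq T}W(t,k)|H(t,k)|\qquad(k\neq0).\]
\end{prop}

\begin{proof}
Let $\mathcal A_\lambda$ be the convolution algebra of measures $b\delta_0+p(w)dw$ on $[0,\infty)$, with norm $|b|+\int|p|e^{\lambda w}dw$. The Paley-Wiener theorem states that $\delta_0+p$ is invertible in $\mathcal A_\lambda$ if and only if $1+\wt p(z)\neq0$ for $\Re z\geq-\lambda$ (apply \cite[Chapter 2, Theorem 4.1]{GLS} to $e^{\lambda w}p$).

Let $0<\lambda<\lambda_L$. The elements $\delta_0+n|k|^{-2}p_0$, together with $\delta_0$, form a compact set of invertible elements of $\mathcal A_\lambda$. Inverses are therefore uniformly bounded on a neighborhood of this set. Also $p_\nu\to p_0$ in $\mathcal A_\lambda$ as $\nu\to0$, by dominated convergence: for $\nu\leq\frac1{\lambda+1}$ we have $\theta_{1/(\lambda+1)}\leq\theta_\nu\leq w$, and so $p_\nu\leq C_\lambda we^{-(\lambda+1)w}$. By \eqref{scale} there is $\nu_\lambda>0$ such that
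\begin{equation}\label{Rb}
\int_0^\infty|R(u,k)|e^{\lambda|k|u}du\leq C_\lambda\qquad\text{whenever }\nu/|k|\leq\nu_\lambda.
\end{equation}

Next, $\theta(t)\leq\theta(\tau)+\theta(u)$ and $\jb{k,kt}\leq\jb{k,k\tau}+|k|u\leq(1+u)\jb{k,k\tau}$. Hence
\[W(t,k)\ls\omega(u,k)W(\tau,k),\qquad\omega(u,k)=\exp\big(\lambda_\infty|k\theta(u)|^s+3a|k|u+\kappa u\big),\]
and it suffices to show $\int|R|\omega\,du\ls1$. Take $\nu_0\leq\min\{\nu_{\lambda_L/2},\lambda_L^3\}$ and $a\leq\lambda_L/24$, so that $3a+\kappa\leq\lambda_L/4$. If $s<1$, then $\omega\ls e^{\lambda_L|k|u/2}$ and \eqref{Rb} applies.

If $s=1$, require also $\lambda:=\lambda_\infty+4a<\lambda_L$, and put $\nu_*=\min\{\nu_\lambda,a^3\}$. When $\nu/|k|\leq\nu_*$ we have $\omega\leq e^{\lambda|k|u}$. Otherwise $|k|\theta(u)\leq|k|/\nu\leq1/\nu_*$, so $\omega\ls e^{\lambda_L|k|u/2}$. In both cases \eqref{Rb} applies.
\end{proof}

\subsection{The echoes and the bound on the field}
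For $k,\ell\neq0$ and $0\leq\tau\leq t$, let
\[r=\jb{k,kt},\qquad\Psi=\psi(\tau,r)-\psi(t,r),\qquad\Lambda=\jb{k-\ell,kt-\ell\tau}.\]
The next inequality is the only source of the factor $\nu^{-\gamma}$.

\begin{prop}\label{echo}
If $\ell\neq k$, then $u\,e^{-\frac a2\Psi-\kappa t}\ls\nu^{-\gamma}|\ell|\Lambda^3$.
\end{prop}

\begin{proof}
This is clear if $t\leq2\Lambda$, so assume $t>2\Lambda$. Let $j=\ell-k$. Since $\ell u-jt=kt-\ell\tau$, we have $\frac12|j|t\leq|\ell|u\leq\frac32|j|t$. Moreover $|\ell|\leq2|k||j|$, $|k|\leq2|\ell||j|$ and $|k|t\leq r\leq2|k|t$. Therefore
\[u\geq\frac t{4|k|}\geq\frac{t^2}{4r},\qquad\frac u{|\ell|}\ls|j|^3\frac t{|k|^2}\ls\Lambda^3\frac{t^3}{r^2}.\]
Put $z=tr^{s-1}$. The lower bound on $u$ and \eqref{psi} give
\[\Psi\geq\tfrac12ur^{2s-1}(1+z)^{-\frac32}\geq\tfrac18z^2(1+z)^{-\frac32}.\]
On the other hand, $t^3r^{-2}\leq z^3$ if $s\geq\frac13$, and $t^3r^{-2}=t^{3\gamma}z^{\frac2{1-s}}$ if $s<\frac13$. In both cases $t^3r^{-2}\leq t^{3\gamma}(1+z)^3$. We conclude because $(1+z)^3e^{-\frac a2\Psi}\ls1$ and $t^{3\gamma}e^{-\kappa t}\ls\nu^{-\gamma}$.
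\end{proof}

\begin{prop}\label{PY}
$Y\ls\eps+\nu^{-\gamma}XY$.
\end{prop}

\begin{proof}
Here $Q$ and $D$ are evaluated at $(u,k,0)$, so that $\xi_u=k\theta(u)$. We have
\[e^{(2\sigma+1)D-Q}\ls e^{-2\kappa u},\qquad\jb t^4e^{-\frac a2\Psi}\ls\jb\tau^4.\]
The first bound follows from Proposition \ref{PQ} and \eqref{nu0}. The second is trivial if $1+\tau\geq\frac12(1+t)$. Otherwise the first term of $\psi$ gives $\Psi\gs\jb t^{s/2}$. Together with Proposition \ref{PA}(1), these bounds yield
\begin{equation}\label{key}
W(t,k)e^{-Q}\ls\jb\tau^3e^{\kappa\tau}A(\tau,k,k\theta(u))\cdot\frac{\jb\tau}{\jb t}\,e^{-\frac a2\Psi-\kappa u-\sigma D}.
\end{equation}

Let $b_j(\tau)=\sup_\xi A(\tau,j,\xi)|\wh h(\tau,j,\xi)|$. By \eqref{basic},
\[\|b(0)\|_{\ell^2}\ls\eps,\qquad\|b(\tau)\|_{\ell^2}\ls X,\qquad b_j(\tau)\ls Xe^{-\kappa\tau}\quad(j\neq0).\]
In \eqref{H}, apply \eqref{key} to the first term with $\tau=0$. Apply \eqref{key} and then Proposition \ref{PA}(2), at time $\tau$, to the second term. Here $r_1=\jb{\ell,\ell\tau}\geq|\ell|\jb\tau$ and $r_2=\jb{k-\ell,k\theta(u)+(k-\ell)\tau}$. Proposition \ref{PQ}(1) gives $\Lambda\leq r_2+D\leq r_2e^D$, so $r_2^{-\sigma}e^{-\sigma D}\leq\Lambda^{-\sigma}$. Since $\theta(u)\leq u\leq\jb t$, we arrive at
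\begin{equation}\label{split}
\frac{W(t,k)|H(t,k)|}{|k|}\ls b_k(0)+\sum_{\ell\neq0}\frac{y_\ell}{|\ell|^\sigma}\int_0^T\frac{b_{k-\ell}(\tau)}{\jb\tau^{\sigma-1}}\,d\tau+\sum_{\ell\neq0}y_\ell\int_0^t\frac{b_{k-\ell}(\tau)\,u\,e^{-\frac a2\Psi-\kappa u}}{\Lambda^\sigma}\,d\tau.
\end{equation}
The first two terms do not depend on $t$, and their $\ell^2_k$ norms are $\ls\eps$ and $\ls XY$. The last integrand is $\ls\nu^{-\gamma}X|\ell|\Lambda^{3-\sigma}$. For $\ell\neq k$ this is Proposition \ref{echo}, and for $\ell=k$ it holds because $u\leq\Lambda$. Now
\[\int_\R|\ell|\Lambda^{3-\sigma}d\tau\leq\int_\R\jb{k-\ell,w}^{3-\sigma}dw\ls\jb{k-\ell}^{-d-1}.\]
So the last term of \eqref{split} is $\ls\nu^{-\gamma}X\sum_\ell\jb{k-\ell}^{-d-1}y_\ell$ uniformly in $t$. Young's inequality and Proposition \ref{res} finish the proof.
\end{proof}

\section{Distribution function estimate up to time $\nu^{-1/3}$}\label{secE}

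\begin{prop}\label{PE}
If $Y$ is smaller than a constant independent of $\nu$, then $\|h(t)\|_t\ls\eps+Y$ for $t\leq\min\{T,\nu^{-1/3}\}$.
\end{prop}

\begin{proof}
Let $g_\alpha=\pa_\xi^\alpha\wh h$ for $|\alpha|\leq m$, and let $*$ denote convolution in $k$. Differentiating the Fourier transform of \eqref{eqh} gives
\[\mathcal Tg_\alpha+\nu|\xi|^2g_\alpha+i\xi\cdot\wh E*g_\alpha=e_\alpha,\qquad|e_\alpha|\ls\nu\jb\xi[h]+|\wh E|*[h]+[E\cdot\na_v\mu].\]
Since $\mathcal T\xi_t=0$ and $\mathcal T(\xi+kt)=\nu\xi$, \eqref{psi} gives
\[\mathcal T\log A\leq(\sigma+1)\nu|\xi|-c_1\jb t^{-2}r^s,\qquad c_1=\tfrac14as.\]
Put $U=A[h]$, and write $\|\cdot\|$ for the norm of $\ell^2_kL^2_\xi$, so that $\|U\|=\|h\|_t$. Multiply the equation by $A^2\overline{g_\alpha}$, take real parts, sum and integrate. The terms with $\nu\jb\xi U^2$ are absorbed by $\frac\nu2|\xi|^2U^2+C\nu U^2$. The remaining parts of $e_\alpha$ are bounded as in \eqref{basic}. We get
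\begin{equation}\label{en}
\frac12\frac d{dt}\|U\|^2+\frac\nu2\big\||\xi|U\big\|^2+\frac{c_1}{\jb t^2}\|r^{\frac s2}U\|^2\leq C\nu\|U\|^2+C|E|_t(1+\|U\|)\|U\|+|\mathcal N|,
\end{equation}
where $\mathcal N=\Re\sum_{\alpha,k}\int A\,(i\xi\cdot\wh E*g_\alpha)\,\overline{Ag_\alpha}\,d\xi$.

To justify this, first integrate only over $\{|k|+|\xi_t|\leq M\}$, which is invariant under the flow of $\mathcal T$. Use the crude bound $|\mathcal N|\ls|E|_t\|U\|\,\||\xi|U\|$, whose last factor is then restricted to the same region. Letting $M\to\infty$ shows that both dissipation terms are integrable in time, with a bound depending on $\nu$. All the integrals in \eqref{en} therefore converge.

As $E$ is real, convolution with $i\xi\cdot\wh E$ is skew-adjoint on $\ell^2_k$ for each $\xi$. Hence
\[\mathcal N=\Re\sum_{\alpha,k,\ell}\int i\xi\cdot\wh E(\ell)\big(A(t,k,\xi)-A(t,k-\ell,\xi)\big)g_\alpha(k-\ell,\xi)\,\overline{Ag_\alpha}(k,\xi)\,d\xi.\]
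Proposition \ref{PA}(3), \eqref{Young} and $|E|_t\leq Y\jb t^{-3}$ give
\[|\mathcal N|\ls\jb t|E|_t\|r^{\frac s2}U\|^2\leq Y\jb t^{-2}\|r^{\frac s2}U\|^2.\]
For small $Y$ this is absorbed by the left side of \eqref{en}. What remains is
\[\frac d{dt}\|U\|\ls\nu\|U\|+Y\jb t^{-3}(1+\|U\|).\]
Since $\nu t\leq1$, Gronwall's lemma concludes the proof.
\end{proof}

\section{Enhanced dissipation and thermalization}\label{secL}

Both decay rates come from the explicit formula for $P_u$. The bound on the spatial average is a weighted form of a known estimate for the Fokker-Planck semigroup, see \cite{GW,Bj}.

\begin{prop}\label{PP}
Let $0\leq\tau<t$, and let $\beta=2\kappa$ if $g=g_{\neq}$ and $\beta=\nu$ if $g=g_0$. Then
\begin{align}
\|P_ug\|_t&\ls e^{-\beta u}\|g\|_\tau\qquad\text{if $g$ has mean zero},\label{P1}\\
\|P_u\na_vg\|_t&\ls\nu^{-\frac12}(1+u^{-\frac12})e^{-\beta u}\|g\|_\tau.\label{P2}
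\end{align}
\end{prop}

\begin{proof}
As a function of $\xi$, $Q$ is a nonnegative quadratic polynomial with Hessian $(1-e^{-2\nu u})I$. Thus $|\na_\xi Q|^2\leq2Q$, and $|\pa_\xi^\alpha e^{-Q}|\ls e^{-\frac34Q}$ for $|\alpha|\leq m$. By the Leibniz rule and Proposition \ref{PA}(1),
\begin{equation}\label{pw}
A(t,k,\xi)[P_ug](k,\xi)\ls e^{(\sigma+1)^2\nu u-\frac12Q}A(\tau,k,\xi_u)[g](k,\xi_u),\qquad d\xi=e^{d\nu u}d\xi_u.
\end{equation}
For $g=g_{\neq}$, \eqref{P1} follows from Proposition \ref{PQ}(3) and \eqref{nu0}. For $g=g_0$ and $\nu u\leq1$ it is immediate.

Let now $g=g_0$ and $\nu u\geq1$. Then $\wh{P_ug}(0,\xi)=e^{-Q}\varphi(\xi)$, with $Q\geq\frac13|\xi|^2$ and $\varphi(\xi)=\wh g(0,e^{-\nu u}\xi)$. Since $\wh g(0,0)=0$ and $m>\frac d2+1$,
\[|\varphi(\xi)|\ls e^{-\nu u}|\xi|\,\|g\|_\tau,\qquad\|\na^m\varphi\|_{L^2}\ls e^{-(m-\frac d2)\nu u}\|g\|_\tau\leq e^{-\nu u}\|g\|_\tau.\]
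By interpolation, the $H^m$ norm of $\varphi$ on the unit cube centered at $j\in\Z^d$ is $\ls\jb je^{-\nu u}\|g\|_\tau$. As $A(t,0,\xi)e^{-\frac34Q}\ls e^{-|\xi|}$, summation over $j$ gives \eqref{P1}.

For $u\leq1$, \eqref{P2} follows from \eqref{pw}. Indeed $[\na_vg]\ls\jb\xi[g]$, and Proposition \ref{PQ}(2) gives $\jb{\xi_u}e^{-\frac12Q}\ls(\nu u)^{-1/2}$. For $u>1$, apply \eqref{P1} to the mean-zero function $P_1\na_vg$.
\end{proof}

\begin{prop}\label{PX}
There is $c_0>0$, independent of $\nu$, such that $Y\leq c_0$ implies $X\ls\eps+Y$.
\end{prop}

\begin{proof}
Let $t_0=\nu^{-1/3}$. Since $\nu t_0\leq\kappa t_0=\frac18$, the times $t\leq t_0$ are covered by Proposition \ref{PE}. For $\tau\geq t_0$ we have $\jb\tau^{-3}\leq\nu$, so \eqref{basic} gives
\[\|E(\mu+h)(\tau)\|_\tau\ls\nu e^{-\kappa\tau}Y(1+X).\]
Insert this in \eqref{Duh}, and use Proposition \ref{PP} and $\nu\leq\frac12\kappa$. For $t_0\leq t\leq T$ we obtain
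\[e^{\kappa t}\|h_{\neq}(t)\|_t+e^{\nu t}\|h_0(t)\|_t\ls\|h(t_0)\|_{t_0}+\nu^{\frac12}Y(1+X)\int_{t_0}^t(1+u^{-\frac12})\big(e^{-\kappa u}+e^{-\frac12\kappa\tau}\big)d\tau.\]
The integral is $\ls\nu^{-1/3}$. Hence $X\ls\eps+Y+\nu^{1/6}YX$, and the last term is absorbed when $c_0$ is small.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{secP}

\begin{proof}[Proof of Theorem \ref{T1}]
\underline{\emph{Step 1: Local theory.}}
Consider the real mean-zero functions $h$ for which $t\mapsto A(t)\pa^\alpha_\xi\wh h(t)$ is continuous into $\ell^2L^2$ for all $|\alpha|\leq m$. By \eqref{basic} we have $|E|_t\ls\|h\|_t$. So \eqref{basic} and Proposition \ref{PP} show that the right side of \eqref{Duh} is a contraction on a ball of this space, over a time interval whose length depends only on $\nu$ and $\|h(t_0)\|_{t_0}$. This gives a solution, which continues as long as $X$ stays bounded. Its Fourier transform decays faster than any power, so it is smooth in $(x,v)$, and by \eqref{eqh} it is classical.

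If $(h',E')$ is another solution in the stated class, then
\[(h'-h)(t)=-\int_0^tP_u\na_v\cdot\big(E'(h'-h)+(E'-E)(\mu+h)\big)(\tau)\,d\tau.\]
We have $\|E'-E\|_{L^2}\ls\|\jb v^m(h'-h)\|_{L^2}$ and $\jb v^m(\mu+h)\in L^\infty_xL^2_v$. Estimate \eqref{P2} also holds with $A$ replaced by $1$, by the same proof. It gives $h'=h$ on successive short time intervals.

Finally, \eqref{Duh} at $\xi=0$ and \eqref{key} give
\[y_k\leq C_T\Big(b_k(0)+\int_0^T\sup_\xi\big|A\,\wh{E(\mu+h)}\big|(\tau,k,\xi)\,d\tau\Big).\]
The right side lies in $\ell^2_k$ by \eqref{basic}. So $Y=Y(T)$ is finite, and it is continuous in $T$ by dominated convergence.

\underline{\emph{Step 2: Global stability.}}
We may assume $\eps>0$. By Propositions \ref{PY} and \ref{PX} there is $C_1$ such that $Y(0)\leq C_1\eps$ and
\[Y\leq C_1\eps+C_1\nu^{-\gamma}(\eps+Y)Y\qquad\text{whenever }Y\leq c_0.\]
Choose $c$ with $3C_1c\leq c_0$ and $3C_1(1+3C_1)c\leq1$. If $\eps<c\nu^\gamma$, then $Y\leq3C_1\eps$ implies $Y\leq2C_1\eps$. By continuity, $Y\leq2C_1\eps$ and $X\ls\eps$ on the whole interval of existence. The solution is therefore global.

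\underline{\emph{Step 3: Asymptotic behavior.}}
In \eqref{prof} put $\eta=\xi_t$. Then $\pa_\eta=e^{\nu t}\pa_\xi$, $d\eta\leq d\xi$ and $A\geq e^{\lambda_\infty\jb{k,\eta}^s}$. By \eqref{equiv} and \eqref{nu0}, the left side of \eqref{c1} is
\[\ls e^{m\nu t}\|h_{\neq}(t)\|_t\ls\eps e^{-\frac12\kappa t}.\]
Likewise $A(t,0,\xi)\geq e^{\lambda_\infty\jb{e^{-\nu t}\xi}^s}$ gives \eqref{c2}. For $k\neq0$ we have $|\wh\rho(t,k)|\leq|k|Ye^{-a\psi(t,\jb{k,kt})}$ and $\psi(t,\jb{k,kt})\gs(\jb k\jb t)^{s/2}$. This proves \eqref{c3}, since $\wh\rho(t,0)=0$.
\end{proof}

\section{The restriction in the analytic case}\label{secA}

This section is not needed for Theorem \ref{T1}.

\begin{proof}[Proof of Proposition \ref{sharp}]
By \eqref{equiv} it suffices to treat $\lambda_\infty=\lambda_L$. Choose $k$ and $z_0$ with $\mathcal D_k(z_0)=0$ and $\Re z_0=-\lambda_L$. Let
\[\wh g(\pm k,\xi)=\pm n|k|^{-2}(k\cdot\xi)e^{-\frac{|\xi|^2}2},\]
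and let all other modes of $g$ vanish. Then $\wh g(k,kw)=K_0(w):=nwe^{-|k|^2w^2/2}$ for $w\in\R$. The restriction of $K_0$ to $w\geq0$ is the kernel $K$ for $\nu=0$. Its resolvent $R_0$ satisfies $\int_0^\infty|R_0|e^{\lambda|k|w}dw<\infty$ for all $\lambda<\lambda_L$, by \eqref{Rb}.

The proof of Theorem \ref{T1} with $s=\frac12$ shows that $|\wh h|+\sum_\ell|\wh E|\ls\eps$ for small $\eps$ and $\nu$. So the quadratic term in \eqref{Duh} is $O(\eps^2)$ on bounded sets of $(t,\xi)$. Let $(\eps,\nu)\to(0,0)$. From \eqref{Vol} we get $\eps^{-1}\wh\rho(t,k)\to R_0(t)$ locally uniformly. Then \eqref{Duh} gives
\[\eps^{-1}\wh f(t,k,kw)\to\Phi_t(w):=K_0(w)-\int_0^tR_0(\tau)K_0(w-\tau)\,d\tau\qquad(w\in\R).\]
Suppose that the quantity in the proposition stays bounded along some sequence. Restriction to a line maps $H^m(\R^d)$ into $L^2(\R)$. So Fatou's lemma, applied along the sequence and then as $t\to\infty$, gives $e^{\lambda_L|k||w|}\Phi_\infty\in L^2(\R)$. For $-\lambda_L<\Re z\leq0$ we compute
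\[\int_\R\Phi_\infty(w)e^{-z|k|w}dw=\frac{|k|^2}{\mathcal D_k(z)}\int_\R K_0(w)e^{-z|k|w}dw=-\frac{\sqrt{2\pi}\,nze^{z^2/2}}{\mathcal D_k(z)}.\]
Take $z=z_0+\delta$ and let $\delta\downarrow0$. The left side is $O(\delta^{-1/2})$ by the Cauchy-Schwarz inequality. The right side has a pole at $z_0$, so its modulus is $\gs\delta^{-1}$. This is a contradiction.
\end{proof}

\end{document}
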